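# A short proof of the dimension formulas for overlapping Barański carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón proved that Barański's formulas for the Hausdorff, box and packing dimensions of a carpet remain valid when its rows and columns are translated, except for a set of translations of codimension one. We give a short proof. Apart from textbook facts, it uses only Hochman's theorem on self-similar measures on the line. It uses no earlier theorem about self-affine sets or measures, and it constructs no subsystems.

## 1. Introduction

### The theorem

Let $X$ and $Y$ be nonempty finite sets, and let $D\subset X\times Y$ project onto both. Fix $a_i,b_j\in(0,1)$ with
$$\sum_{i\in X}a_i\le1,\qquad \sum_{j\in Y}b_j\le 1 .$$
These are the widths of the occupied columns and the heights of the occupied rows of a Barański system. Fix $a,b<1$ with $a\ge\max a_i$ and $b\ge\max b_j$, and put
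$$A=[0,1-a]^X\times[0,1-b]^Y\subset\mathbb R^d,\qquad d=|X|+|Y| .$$
For $\mathbf t=((t_i),(\tau_j))\in A$ let
$$\varphi_i(x)=a_ix+t_i,\qquad \psi_j(y)=b_jy+\tau_j,\qquad S_{ij}(x,y)=(\varphi_i(x),\psi_j(y)),$$
and let $F=F_{\mathbf t}\subset[0,1]^2$ be the attractor of $\{S_{ij}\}_{(i,j)\in D}$.

Write $H$ for Shannon entropy. For a probability vector $p$ on $D$, with marginals $p_X$ and $p_Y$, put
$$h=H(p),\quad h_X=H(p_X),\quad h_Y=H(p_Y),\quad \alpha=-\sum p_{ij}\log a_i,\quad \beta=-\sum p_{ij}\log b_j,$$
and define the continuous function
$$g(p)=\begin{cases}h_X/\alpha+(h-h_X)/\beta&\text{if }\alpha\le\beta,\\ h_Y/\beta+(h-h_Y)/\alpha&\text{if }\alpha\ge\beta.\end{cases}$$
Define $t_A,t_B,D_A,D_B$ by
$$\sum_X a_i^{t_A}=\sum_Y b_j^{t_B}=\sum_D a_i^{t_A}b_j^{D_A-t_A}=\sum_D b_j^{t_B}a_i^{D_B-t_B}=1 .$$
A system of maps has an *exact overlap* if two different words give the same composition.

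**Theorem** (Pardo-Simón [PS, Theorems 1.6 and 1.8]). *For every $\mathbf t\in A$,*
$$\dim_HF_{\mathbf t}\le\max_p g(p),\qquad \dim_PF_{\mathbf t}=\overline{\dim}_BF_{\mathbf t}\le\max(D_A,D_B).$$
*There is a set $E\subset A$ with $\dim_HE=\dim_PE=d-1$ such that, for every $\mathbf t\in A\setminus E$,*
$$\dim_HF_{\mathbf t}=\max_p g(p),\qquad \dim_PF_{\mathbf t}=\dim_BF_{\mathbf t}=\max(D_A,D_B).$$
*If all $a_i,b_j,t_i,\tau_j$ are algebraic and neither $\{\varphi_i\}$ nor $\{\psi_j\}$ has an exact overlap, then $\mathbf t\notin E$.*

In the inequality for $\mathbf t\in E$, [PS] writes $\dim_B$. What is proved there (see its Theorem 4.4) concerns the upper box dimension, and we have stated it that way. Neither paper shows that the box dimension exists for $\mathbf t\in E$.

### Previous proofs

The formulas without overlaps are due to Barański [Ba], following Bedford, McMullen [Mc], and Lalley and Gatzouras [LG]. Fraser and Shmerkin [FS] treated Bedford–McMullen carpets with translated columns.

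The proof in [PS] takes its two upper bounds from Barański's symbolic estimates and from Fraser's theorem on box-like sets [Fr]. For the Hausdorff lower bound it builds two successive subsystems and applies a theorem of [FS]. For the box lower bound it builds four successive subsystems, and it needs an ergodic argument to decide in which direction their rectangles are long. The overlaps are controlled by Hochman's work [Ho].

Bárány and David [BD] treat carpets whose projections are asymptotically weakly separated. This gives a second route to the lower bounds, through a result of Barral and Feng [BF] that rests on Shmerkin's $L^q$ theorem [Sh]. That route again uses subsystems and the formulas for separated carpets [LG, FW], and it quotes the Hausdorff upper bound from [PS].

Bárány, Rams and Simon [BRS] obtain lower bounds for related diagonal systems by combining Hochman's theorem with the Ledrappier–Young formula of Feng and Hu [FH]. The recent theorems of Z. Feng [Fe, Theorem 1.3] and Rapaport [Ra] on diagonal systems exclude two maps sharing a row or a column, so they do not cover the theorem above.

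### What is new

The contribution of this paper is the proof, which has three main simplifications.

1. **One short lemma replaces all the subsystems** (§4). On each axis, typical intervals overlap only subexponentially. This holds on a set of probability close to one, so the two axes are combined by intersecting two sets. Both lower bounds then follow by counting, without the Ledrappier–Young formula or $L^q$ estimates.
2. **The Hausdorff upper bound is proved directly** (§2). Starting from a wide rectangle, we choose a sequence of scales along which the rectangles stay wide. Changes of the long direction therefore need no separate treatment.
3. **The long direction is never determined** in the box lower bound (§5). A one-line identity shows that either direction gives the required bound.

Several ingredients are borrowed. Approximate squares, and the use of a bounded sequence to compare two scales, go back to [Mc]. Counting words by type is standard; see [Ko] for carpets. The stopping argument in §3 is the usual one [LG, Ba, FW]. Counting small copies of $F$ for the box dimension follows [FS, PS]. The lemma in §4 is an elementary counterpart of an observation in [BRS]: if a projection has no dimension drop, then it loses no entropy. The arguments in §6 follow [Ho, FS, BRS].

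### Notation and the external input

Let $c$ and $\theta$ be the smallest and the largest of all the numbers $a_i,b_j$. For a word $u$ over $X$, let $a_u$ and $\varphi_u$ be the corresponding product and composition, and let $I_u=\varphi_u[0,1]$. Define $b_v,\psi_v,J_v$ in the same way for words over $Y$. Probability vectors are also multiplied along words. The prefix of $u$ of length $n$ is $u|n$.

We write words over $D$ as pairs $w=(u,v)$, and sequences in $D^{\mathbb N}$ as $\omega=(\mathbf i,\mathbf j)$. The coding map $\Pi(\omega)=(x(\mathbf i),y(\mathbf j))$ has image $F$, and
$$\Pi(\omega)\in I_{\mathbf i|k}\times J_{\mathbf j|l}\quad\text{for all }k,l.$$
The projection of $F$ to the horizontal axis is $K=x(X^{\mathbb N})$. Let $N_r(\cdot)$ be the least number of axis-parallel cubes of side $r$ needed to cover a set. The letter $C$ denotes constants that do not depend on the scale. "By symmetry" means by exchanging the axes.

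For a probability vector $q$ on $X$ put $\alpha(q)=-\sum q_i\log a_i$. By Jensen's inequality,
$$H(q)-\alpha(q)=\sum q_i\log(a_i/q_i)\le\log\sum a_i\le0. \tag{1}$$

The system $\{\varphi_i\}$ is *exponentially separated* if there is $\gamma>0$ such that, for infinitely many $n$,
$$|\varphi_u(0)-\varphi_{u'}(0)|\ge\gamma^n\quad\text{for all distinct }u,u'\in X^n\text{ with }a_u=a_{u'} .$$

**Hochman's theorem** [Ho, Theorem 1.1]. *Let $\{\varphi_i\}$ be exponentially separated, let $q$ be a positive probability vector on $X$, and let $\mu$ be the law of $x(\mathbf i)$ under $q^{\mathbb N}$. Then every Borel set of positive $\mu$-measure has Hausdorff dimension at least $\min\{1,H(q)/\alpha(q)\}$.*

By (1), the minimum is $H(q)/\alpha(q)$. In terms of local dimension [Fa, Proposition 10.2], the conclusion says that for $\mu$-almost every $x$,
$$\mu(B(x,\rho))\le\rho^{H(q)/\alpha(q)-o(1)}\qquad(\rho\to0). \tag{2}$$

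The proof in [PS] rests on the same theorem, through its immediate corollary for sets [Ho, Corollary 1.2]. An input of this kind is unavoidable: for a carpet with one row, the last assertion of the Theorem is itself a case of [Ho, Theorem 1.5].

## 2. The upper bound for the Hausdorff dimension

Let $\mathbf t\in A$ be arbitrary, put $s=\max g$, and fix $\varepsilon>0$. The *type* of a word is its vector of letter frequencies. For a word $u$ over $X$ of type $q$, put
$$\delta(u)=H(q)/\alpha(q).$$
By (1), $\delta(u)\in[0,1]$. Call $(u,v)\in X^k\times Y^l$ a *good pair of level $l$* if $k\ge l$, $(u|l,v)\in D^l$, and
$$b_v\le a_u\le b_v/c,\qquad \delta(u)\le\delta(u|l)+\varepsilon .$$
Its rectangle $I_u\times J_v$ has diameter at most $Cb_v$.

**Covering.** Fix $n\ge1$, and let $\omega=(\mathbf i,\mathbf j)$ satisfy $a_{\mathbf i|n}\ge b_{\mathbf j|n}$. Define
$$l_0=n,\qquad l_{m+1}=\max\{k: a_{\mathbf i|k}\ge b_{\mathbf j|l_m}\}.$$
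If $a_{\mathbf i|l_m}\ge b_{\mathbf j|l_m}$, then $l_{m+1}\ge l_m$, and hence
$$a_{\mathbf i|l_{m+1}}\ge b_{\mathbf j|l_m}\ge b_{\mathbf j|l_{m+1}}.$$
By induction, the sequence $(l_m)$ is nondecreasing. Maximality of $l_{m+1}$ also gives $a_{\mathbf i|l_{m+1}}\le b_{\mathbf j|l_m}/c$.

The numbers $\delta(\mathbf i|l_m)$ lie in $[0,1]$, so they cannot increase by more than $\varepsilon$ at every step. Hence some $(\mathbf i|l_{m+1},\mathbf j|l_m)$ is a good pair. Its level is at least $n$, and its rectangle contains $\Pi(\omega)$.

**Counting.** Sort the good pairs of level $l$ into classes according to $k$, the type $q$ of $u$, and the type $p$ of $(u|l,v)$. Since $\theta^k\ge a_u\ge b_v\ge c^l$, we have $k\le Cl$. So there are at most $Cl^C$ classes.

Fix a class, and let $h,h_X,\alpha,\beta$ be the quantities attached to its type $p$. Throughout the class,
$$a_u=e^{-k\alpha(q)},\qquad b_v=e^{-l\beta},\qquad \delta(u|l)=h_X/\alpha.$$
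Moreover $\alpha\le\beta$, because $e^{-l\alpha}=a_{u|l}\ge a_u\ge b_v$.

Draw a random element of $X^k\times Y^l$ as follows. Choose the letters $u_m$ independently with law $q$. Then, independently for $m\le l$, choose $v_m=j$ with probability $p_{u_mj}/p_X(u_m)$, or arbitrarily if the denominator vanishes. Each pair in the class is drawn with probability
$$e^{-kH(q)-l(h-h_X)}=a_u^{\delta(u)}\,b_v^{(h-h_X)/\beta}\ \ge\ b_v^{\,h_X/\alpha+\varepsilon+(h-h_X)/\beta}=b_v^{\,g(p)+\varepsilon}\ \ge\ b_v^{\,s+\varepsilon}.$$
So the sum of $b_v^{s+\varepsilon}$ over a class is at most $1$. As $b_v\le\theta^l$,
$$\sum_{\text{good pairs of level}\ \ge n}\operatorname{diam}(I_u\times J_v)^{s+2\varepsilon}\le C\sum_{l\ge n}l^C\theta^{\varepsilon l}\longrightarrow0\qquad(n\to\infty).$$

By symmetry, the points $\Pi(\omega)$ with $a_{\mathbf i|n}\le b_{\mathbf j|n}$ have a cover with the same bound. Thus $\mathcal H^{s+2\varepsilon}(F)=0$ for every $\varepsilon>0$, and $\dim_HF\le s$. ∎

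## 3. The upper bound for the box and packing dimensions

Again let $\mathbf t\in A$ be arbitrary. For $0<\rho\le1$, stop each $\mathbf i$ at its first prefix $u$ with $a_u\le\rho$. The resulting words have disjoint cylinders, so $\sum a_u^{t_A}\le1$. They also satisfy $a_u\ge c\rho$. Hence
$$N_\rho(K)\le(c\rho)^{-t_A}.$$

Let $p^A$ be the probability vector $p^A_{ij}=a_i^{t_A}b_j^{D_A-t_A}$. Given $0<r<1$, stop each $\omega$ at its first prefix $w=(u,v)$ with $\min(a_u,b_v)\le r$. The resulting sets $S_wF$ cover $F$. If $b_v\le a_u$, then $cr\le b_v\le r$. Since $S_wF\subset\varphi_u(K)\times J_v$, we get
$$N_r(S_wF)\le N_{b_v/a_u}(K)\le C(a_u/b_v)^{t_A}=C\,p^A_w\,b_v^{-D_A}\le C\,p^A_w\,r^{-D_A}.$$
The stopped words have disjoint cylinders, so $\sum p_w^A\le1$. Treating the words with $a_u<b_v$ by symmetry, we obtain
$$N_r(F)\le C(r^{-D_A}+r^{-D_B}).$$
Thus $\overline{\dim}_BF\le\max(D_A,D_B)$.

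Recall that $\dim_PF$ is the infimum of $\sup_n\overline{\dim}_BF_n$ over countable covers of $F$ by closed subsets $F_n$. By Baire's theorem, some $F_n$ has interior relative to $F$. It then contains some $S_wF$, which is a bi-Lipschitz copy of $F$. Hence $\dim_PF=\overline{\dim}_BF$. ∎

## 4. Typical intervals overlap subexponentially

In this section and the next, the error terms are uniform over the words, intervals and squares concerned.

**Lemma.** *Let $\{\varphi_i\}$ be exponentially separated, and let $q$ be a positive probability vector on $X$. There is a Borel set $G_X\subset X^{\mathbb N}$ with $q^{\mathbb N}(G_X)>0.9$ whose sets of prefixes $U_n=\{\mathbf i|n:\mathbf i\in G_X\}$ have the following properties.*

*(a) For $u\in U_n$, we have $a_u=e^{-n\alpha(q)+o(n)}$ and $q_u=e^{-nH(q)+o(n)}$.*

*(b) An interval of length at most $e^{-n\alpha(q)}$ meets $I_u$ for at most $e^{o(n)}$ words $u\in U_n$.*

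*Proof.* For almost every $\mathbf i$, the estimates in (a) hold for $u=\mathbf i|n$ by the strong law of large numbers, and (2) holds at $x(\mathbf i)$. By Egorov's theorem, all three estimates hold uniformly on a set $G_X$ of measure greater than $0.9$. (In (2) it suffices to consider $\rho=e^{-m}$ with $m\in\mathbb N$.)

Suppose an interval as in (b) meets $I_u$ for $M\ge1$ words $u\in U_n$. Write one of these words as $\mathbf i|n$ with $\mathbf i\in G_X$. All $M$ intervals $I_u$ lie in the closed ball $B(x(\mathbf i),\rho)$, where
$$\rho=e^{-n\alpha(q)}+2\max_{u\in U_n}a_u=e^{-n\alpha(q)+o(n)}.$$
The $M$ corresponding cylinders in $X^{\mathbb N}$ are disjoint and are mapped into this ball. Therefore
$$Me^{-nH(q)+o(n)}\le\mu(B(x(\mathbf i),\rho))\le e^{-nH(q)+o(n)},$$
which gives $M\le e^{o(n)}$. ∎

## 5. The lower bounds

Assume that both $\{\varphi_i\}$ and $\{\psi_j\}$ are exponentially separated. Fix a positive probability vector $p$ on $D$, and let $\mathbb P=p^{\mathbb N}$. Under $\mathbb P$, the sequences $\mathbf i$ and $\mathbf j$ have laws $p_X^{\mathbb N}$ and $p_Y^{\mathbb N}$.

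Apply the Lemma on each axis, with weights $p_X$ and $p_Y$, to get sets $G_X$ and $G_Y$. One more use of the law of large numbers and Egorov's theorem gives a Borel set
$$G\subset D^{\mathbb N}\cap(G_X\times G_Y),\qquad \mathbb P(G)>\tfrac12,$$
on which $p_{\omega|n}=e^{-nh+o(n)}$ uniformly.

Suppose that $\alpha\le\beta$; the other case is symmetric. For $R\to\infty$ put
$$r=e^{-R},\qquad k=\lfloor R/\alpha\rfloor,\qquad l=\lfloor R/\beta\rfloor\le k.$$
Then $r\le e^{-k\alpha}\le e^{-l\alpha}$ and $r\le e^{-l\beta}$. So, for a square of side $r$, part (b) of the Lemma applies to its horizontal side at levels $k$ and $l$, and to its vertical side at level $l$.

### Hausdorff dimension

Let $Q$ be a square of side $r$. By (b), as $\omega$ ranges over $G\cap\Pi^{-1}Q$, the pair $(\mathbf i|k,\mathbf j|l)$ takes at most $e^{o(R)}$ values. By (a) and the choice of $G$, each of these values has probability
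$$p_{\omega|l}\,\frac{(p_X)_{\mathbf i|k}}{(p_X)_{\mathbf i|l}}=e^{-lh-(k-l)h_X+o(R)}=r^{g(p)+o(1)}.$$
Hence $\mathbb P(G\cap\Pi^{-1}Q)\le r^{g(p)-o(1)}$. The mass distribution principle, applied to the image of $\mathbb P|_G$ under $\Pi$, gives $\dim_HF\ge g(p)$. Positive vectors are dense and $g$ is continuous, so $\dim_HF\ge\max g$. ∎

### Box dimension

Hochman's theorem with $q_i=a_i^{t_A}$ gives $\underline{\dim}_BK\ge\dim_HK\ge t_A$. So for each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ with
$$N_\rho(K)\ge c_\varepsilon\,\rho^{-(1-\varepsilon)t_A}\qquad\text{for all }\rho>0.$$
Let $W=\{\omega|l:\omega\in G\}$, and consider the sets $S_wF\subset I_u\times J_v$ for $w=(u,v)\in W$.

- Since $\sum_{w\in W}p_w>\frac12$, we have $|W|\ge e^{lh-o(R)}$.
- By (b), a square of side $r$ meets $S_wF$ for at most $e^{o(R)}$ words $w\in W$.
- The set $S_wF$ projects onto $\varphi_u(K)$, so $N_r(S_wF)\ge N_{r/a_u}(K)$. By (a), $r/a_u=r^{1-\alpha/\beta+o(1)}$.

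Together these give
$$N_r(F)\ge e^{-o(R)}\sum_{w\in W}N_r(S_wF)\ge r^{-h/\beta-(1-\varepsilon)t_A(1-\alpha/\beta)+o(1)}.$$
Let $r\to0$ and then $\varepsilon\to0$. Including the symmetric case, we have shown that for every positive $p$,
$$\underline{\dim}_BF\ge\begin{cases}h/\beta+t_A(1-\alpha/\beta)&\text{if }\alpha\le\beta,\\ h/\alpha+t_B(1-\beta/\alpha)&\text{if }\alpha\ge\beta.\end{cases} \tag{3}$$

Now take $p=p^A$, for which $h=t_A\alpha+(D_A-t_A)\beta$. If $\alpha\le\beta$, the right side of (3) equals $D_A$. If $\alpha\ge\beta$, it equals
$$D_A+(t_A+t_B-D_A)(1-\beta/\alpha).$$
This is at least $D_A$, because $\sum_Da_i^{t_A}b_j^{t_B}\le1$ implies $D_A\le t_A+t_B$. So $\underline{\dim}_BF\ge D_A$ in both cases. By symmetry, $\underline{\dim}_BF\ge D_B$. ∎

## 6. The exceptional set

If $|D|=1$, then $F$ is a point and all the formulas give $0$. In that case take for $E$ a segment of $A$ on which $t_i$ is a fixed transcendental number.

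Now assume $|D|\ge2$. Let $E$ be the set of $\mathbf t\in A$ for which $\{\varphi_i\}$ or $\{\psi_j\}$ is not exponentially separated. By §§2–5, the dimension formulas hold on $A\setminus E$. Three claims remain.

**$\dim_HE\ge d-1$.** By symmetry we may assume that $X$ contains two letters $i\ne i'$. The hyperplane $t_i/(1-a_i)=t_{i'}/(1-a_{i'})$ meets the interior of $A$. On it, $\varphi_i$ and $\varphi_{i'}$ have the same fixed point, so they commute. Then $\varphi_{ii'u}=\varphi_{i'iu}$ for every word $u$. Hence $E$ contains the intersection of this hyperplane with $A$.

**$\dim_PE\le d-1$.** We have
$$\varphi_u(0)=\sum_{m=1}^na_{u|(m-1)}\,t_{u_m}\qquad(u\in X^n). \tag{4}$$
So for distinct $u,u'\in X^n$, the difference $\varphi_u(0)-\varphi_{u'}(0)$ is a linear form in $\mathbf t\in\mathbb R^d$. Since $\sum a_i\le1$, there is a point of $[0,1]^d$ at which the intervals $I_i$ lie side by side in $[0,1]$. At that point, $I_u$ and $I_{u'}$ have disjoint interiors, so the form has absolute value at least $c^n$. Its norm is therefore at least $c^n/\sqrt d$. The same holds for words over $Y$. In total there are at most $d^{2n}$ such forms at level $n$.

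Fix $\eta\in(0,1)$. Let $Z_n$ be the set of $\mathbf t\in A$ at which one of these forms has absolute value at most $(c\eta)^n$. Then $Z_n$ lies within distance $\sqrt d\,\eta^n$ of a union of at most $d^{2n}$ hyperplanes, so
$$N_{\eta^n}(Z_n)\le Cd^{2n}\eta^{-n(d-1)}.$$
By the definition of exponential separation, $E\subset\bigcup_m\bigcap_{n\ge m}Z_n$. Each intersection has upper box dimension at most
$$d-1+\frac{2\log d}{\log(1/\eta)}.$$
This number therefore bounds $\dim_PE$. Let $\eta\to0$.

**Algebraic parameters.** Suppose the $a_i$ and $t_i$ lie in a number field of degree $\nu$, and $\{\varphi_i\}$ has no exact overlap. Choose $M\in\mathbb N$ such that all $Ma_i$ and $Mt_i$ are algebraic integers. For distinct $u,u'\in X^n$ with $a_u=a_{u'}$, the number
$$z=M^n(\varphi_u(0)-\varphi_{u'}(0))$$
is nonzero. By (4), it is an algebraic integer whose conjugates have modulus at most $C^n$, for some $C\ge1$. Its norm is a nonzero integer, so $|z|\ge C^{-\nu n}$. Thus $\{\varphi_i\}$ is exponentially separated. The same argument applies to $\{\psi_j\}$.

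This completes the proof of the Theorem. ∎

## 7. Two consequences

**Bedford–McMullen-type systems** [PS, Corollaries 1.7 and 1.9]. Let $|D|\ge2$, and let $a_i=1/m$ and $b_j=1/n$ for real numbers $n>m>1$. Put $\kappa=\log m/\log n<1$, and let $M_i$ be the number of elements of $D$ in column $i$. The bound $h-h_X\le\sum p_X(i)\log M_i$ and Jensen's inequality give
$$\max g=\log_m\sum_{i\in X}M_i^{\kappa},$$
with the maximum attained when $p_{ij}$ is proportional to $M_i^{\kappa-1}$. Solving for $D_A,D_B$ and using $|D|\le|X||Y|$ gives
$$\max(D_A,D_B)=D_A=(1-\kappa)\log_m|X|+\log_n|D|.$$

Let $E_0$ and $E_1$ be the sets of $\mathbf t$ at which the Hausdorff dimension and the upper box dimension, respectively, fall strictly below these values. Both sets lie in $E$. If $|X|\ge2$, setting $t_i=t_{i'}$ merges two columns. This strictly decreases both formulas, so the upper bounds for the merged system put these parameters in $E_0\cap E_1$. If $|X|=1$, merge two rows instead. Hence $E_0$ and $E_1$ both have Hausdorff and packing dimension $d-1$.

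**Non-algebraic parameters.** In §§4–5, exponential separation was used only through the conclusion of Hochman's theorem. The recent preprints [KK, OA] obtain that conclusion for every self-similar system on the line without exact overlaps. Granting their result, the same proof gives the dimension formulas whenever neither $\{\varphi_i\}$ nor $\{\psi_j\}$ has an exact overlap. The proof of the Theorem does not depend on these preprints.
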